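\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov graphs on $S^1\times S^2$: a short proof]{Lyapunov graphs of nonsingular Smale flows on $S^1\times S^2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B. Yu's characterization of the Lyapunov graphs of nonsingular Smale flows on $S^1\times S^2$. The necessity comes from one homological inequality. The sufficiency comes from one construction, which cancels the critical points of a Heegaard diagram in pairs. The classifications on $S^3$ by J. Franks and K. de Rezende are not used. The proof also applies to every connected sum of copies of $S^1\times S^2$, including $S^3$.
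\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The Lyapunov graph of a flow is obtained by collapsing the components of the level sets of a Lyapunov function. Its vertices record the basic sets, and its edges record the surfaces that lie between them. J. Franks \cite{F3} introduced this graph and found all the graphs which arise from nonsingular Smale flows (\emph{NS flows}) on $S^3$. K. de Rezende \cite{Re} extended his theorem to flows with singularities.

B. Yu \cite[Theorems 5.1, 5.2 and 5.5]{Y2} solved the problem for NS flows on $S^1\times S^2$, in three cases. His proof rests on both classifications on $S^3$, and on details of Franks' constructions. It also uses bounds on the cycle rank \cite{CR} and on the genus of level surfaces \cite{Y1}, a description of the tori in $S^1\times S^2$, and a special construction for one exceptional kind of vertex. Later, de Rezende, G. Ledesma and O. Manzoli Neto \cite{RLM} allowed singularities as well, through a case analysis of surfaces in $S^1\times S^2$. Recently F. Chen \cite{Ch} obtained a finer classification for nonsingular Morse--Smale flows, building on Yu's results.

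In this paper we prove Yu's three theorems at once, using none of the results just listed. Apart from textbook material, we need only Bowen's description of the basic sets and the Bowen--Franks computation of their homology, on which the earlier proofs also rely. The argument consists of three observations.
\begin{itemize}
\item The cycles of the graph, and a ``defect'' at each vertex, contribute independently to $H_1(M;\mathbb Z/2)$. This gives the necessity, with no information on how the level surfaces are embedded.
\item If a Heegaard diagram has intersection matrix $I+A$, then cancelling its critical points in pairs leaves a linear horseshoe with matrix $A$, on the same manifold.
\item It therefore suffices to cut $S^1\times S^2$ into pieces with suitable diagrams. One family of diagrams serves for all vertices.
\end{itemize}

Several ingredients have a history. The cancellation is that of Morse theory \cite[\S5]{Mi}. That it creates a suspended shift is a version of L. Shilnikov's saddle-saddle bifurcation \cite{Sh}, and the case of one closed orbit corresponds to D. Asimov's passage from a pair of handles to a round handle \cite{As}. Making the entries of a matrix large while controlling their parity, and then adding crossings in pairs, is an idea of Franks \cite{F2,F3}. The use of thin Cantor sets to avoid tangencies is familiar from \cite{PT}, and Lyapunov functions on blocks go back to \cite{WY}. We prove what we need of each. Our Theorem \ref{main} is a reformulation of Yu's result; its inequalities appear in essentially this form in \cite[Theorem 1.1]{RLM}.

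Section \ref{s2} fixes the notation and states the results that we quote. Section \ref{s3} proves the homological inequality, and Section \ref{s4} builds flows from diagrams. The main theorems are stated and proved in Section \ref{s5}. Section \ref{s6} extends them to connected sums.

\section{Lyapunov graphs and blocks}\label{s2}

An \emph{NS flow} is a smooth flow without singularities whose chain recurrent set is hyperbolic and one-dimensional, and whose stable and unstable manifolds of orbits meet transversally. (The no-cycle condition then holds automatically.) On a closed 3-manifold, each basic set is an attracting closed orbit (a \emph{sink}), a repelling closed orbit (a \emph{source}), or a \emph{saddle}, with one-dimensional stable and unstable bundles.

Let $A=(a_{ij})$ be a nonzero irreducible matrix of nonnegative integers. The \emph{graph of $A$} has $a_{ij}$ edges from $i$ to $j$. An invariant set \emph{has matrix $A$} if it is topologically equivalent to the suspension of the shift on bi-infinite paths in this graph. Every saddle has a matrix \cite{Bo}; a saddle closed orbit has matrix $(1)$. Matrices with equivalent suspensions are called \emph{flow equivalent}. The number
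\[
k(A)=\dim\ker(I-A \bmod 2)
\]
is invariant under flow equivalence \cite{BF}. All homology groups below have coefficients in $\mathbb Z/2$.

\begin{definition}
An \emph{abstract Lyapunov graph} $L$ is a finite connected oriented graph without oriented cycles, in which each vertex is labeled as a sink, a source, or a saddle with a matrix, and each edge $E$ has an integer \emph{weight} $g(E)\ge0$.
\end{definition}

Consider an NS flow on a closed connected orientable 3-manifold $M$. A \emph{Lyapunov function} is a smooth function which takes distinct constant values on the basic sets and has negative derivative along the flow elsewhere. Collapsing the components of its level sets gives an abstract Lyapunov graph $L$, said to be \emph{associated} with the flow. The edges are oriented by the flow, and $g(E)$ is the genus of a \emph{level surface} $F_E$ over an interior point of $E$. Cutting $M$ along the $F_E$ leaves one connected \emph{block} $N_v$ for each vertex $v$. The flow enters it through $\partial^+N_v$ and leaves through $\partial^-N_v$.

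The next theorem is due to Bowen and Franks \cite{BF}; see \cite[(9.11)]{F1}. We have used excision to pass from a filtration to a block.

\begin{theorem}\label{BF}
If $N$ is the block of a saddle with matrix $A$, then $H_j(N,\partial^-N)$ has dimension $k(A)$ for $j=1,2$ and vanishes for all other $j$.
\end{theorem}

Reversing the flow transposes $A$, so the same holds for $(N,\partial^+N)$.

At a saddle vertex we write $k=k(A)$. Let $e^+$ and $e^-$ be the numbers of incoming and outgoing edges, and let $G^+$ and $G^-$ be the sums of their weights. We write $b_1(L)$ for the first Betti number of $L$.

\begin{definition}
$L$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item Each sink has just one edge, which is incoming, and each source has just one edge, which is outgoing. These edges have weight 1.
\item At each saddle, $1\le e^\pm\le k+1$ and $G^+-e^+=G^--e^-$.
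\end{enumerate}
The \emph{defect} of a saddle $v$ is $d_v=\max\{0,\ k+1-e^--G^+\}$. The sum of all the defects is denoted by $d(L)$.
\end{definition}

\section{Homology and blocks}\label{s3}

We use a standard consequence of Poincar\'e duality: for a compact 3-manifold $N$, the kernel of $H_1(\partial N)\to H_1(N)$ is isotropic for the intersection form and has half the dimension of $H_1(\partial N)$.

\begin{proposition}\label{nec}
If $L$ is associated with an NS flow on a closed connected orientable 3-manifold $M$, then $L$ is admissible and
\[
b_1(L)+d(L)\le\dim H_1(M).
\]
\end{proposition}

\begin{proof}
The block of a sink or a source is a small solid torus around the orbit, extended by a collar of orbit segments. This gives condition (1).

Let $N=N_v$ be a saddle block. By Theorem \ref{BF}, $H_0(N,\partial^\pm N)=0$, so $e^\pm\ge1$. The same theorem gives $\chi(\partial^+N)=\chi(N)=\chi(\partial^-N)$, so $G^+-e^+=G^--e^-$. In the exact sequence
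\[
H_1(\partial^-N)\xrightarrow{\ \iota\ }H_1(N)\to H_1(N,\partial^-N)\to\widetilde H_0(\partial^-N)\to0,
\]
the cokernel of $\iota$ has dimension $k+1-e^-$. Thus $e^-\le k+1$, and likewise $e^+\le k+1$. Hence $L$ is admissible.

The kernel of $\iota$ is isotropic, so the image of $\iota$ has dimension at least $G^-$. Therefore $\dim H_1(N)\ge k+1-e^-+G^-$. The image of the whole of $H_1(\partial N)$ has dimension $G^++G^-$, so
\begin{equation}\label{coker}
\dim\operatorname{coker}\bigl(H_1(\partial N_v)\to H_1(N_v)\bigr)\ge d_v.
\end{equation}
The Mayer--Vietoris sequence of the decomposition into blocks reads
\[
\bigoplus_E H_1(F_E)\to\bigoplus_v H_1(N_v)\to H_1(M)\to H_1(L)\to0.
\]
By \eqref{coker}, the cokernel of its first map has dimension at least $d(L)$.
\end{proof}

\section{Heegaard diagrams and NS flows}\label{s4}

A \emph{diagram of size $n\ge0$} is a closed connected oriented surface $\Sigma$ with two mutually transverse families $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$, each consisting of disjoint simple closed curves. The curves may be separating, inessential or parallel. The diagram presents the manifold $N$ obtained from $\Sigma\times[-1,1]$ by attaching 2-handles along the curves $\alpha_i\times\{1\}$ and $\beta_j\times\{-1\}$. We call the upper and lower boundaries $\partial^+N$ and $\partial^-N$; boundary spheres are not filled in.

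The triple $(N,\partial^+N,\partial^-N)$ is unchanged by an isotopy of either family. It is also unchanged by \emph{stabilization}, that is, connected sum with a torus carrying two curves that meet once. The \emph{intersection matrix} of the diagram has entries $\#(\alpha_i\cap\beta_j)$. The diagram is \emph{disjoint} if it has no crossings.

\begin{lemma}\label{matrix}
If $N$ has a disjoint diagram of size $k(A)$, then $N$ has a diagram with intersection matrix $I+A'$, where $A'$ is irreducible and flow equivalent to $A$.
\end{lemma}

\begin{proof}
We use two moves on the graph of $A$.
\begin{enumerate}
\item[(a)] Delete a vertex which has no loop, and turn each path of length two through it into an edge.
\item[(b)] Delete an edge from $i$ to $j\ne i$, and turn each path of length two which begins with that edge into an edge.
\end{enumerate}
In both cases a bi-infinite path is parsed uniquely into the new edges, by a local rule, so the suspension is preserved. Repeating (a), we may assume that $A=I+C$ with $C\ge0$, of size $n$ say. Move (b) then adds row $j$ of $C$ to row $i$, and is allowed if $c_{ij}>0$. Its time reverse adds column $i$ to column $j$. No entry decreases, so $A$ stays irreducible.

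Modulo 2, $I+A\equiv C$ has corank $k=k(A)$. Stabilize the diagram $n-k$ times, so that its intersection matrix is $J=\operatorname{diag}(0_k,I_{n-k})$.

If $n=1$, then $I+A\ge J$ and $I+A\equiv J \pmod 2$. Since $\Sigma$ is connected, we can push a finger of $\beta_1$ across $\alpha_1$, which adds two crossings. Repeating this gives $I+A$.

Let $n\ge2$. Isotope the $\beta$-curves until each of them meets every $\alpha_i$. The intersection matrix becomes a positive matrix $P\equiv J \pmod 2$. A small finger move next to a crossing raises one entry of $P$ by 2. So it suffices to arrange that $C\equiv J \pmod 2$ and $C\ge P$.

If $c_{ij},c_{jl}>0$ and $i\ne j$, move (b) makes $c_{il}>0$. By irreducibility we can thus make $C$ positive, after which all row and column additions are allowed. Gaussian elimination modulo 2 now gives $C\equiv J$. Finally, adding one row twice to another raises all entries of the latter and keeps their parities. Repeating this gives $C\ge P$.
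\end{proof}

Call a saddle hyperbolic set \emph{thin} if it has a cross-section made of finitely many squares $[-\rho,\rho]^2$ with the following property. In each square the local stable manifolds are the vertical segments of a set $\Gamma^s\times[-\rho,\rho]$, the local unstable manifolds are the horizontal segments of a set $[-\rho,\rho]\times\Gamma^u$, and $\Gamma^s,\Gamma^u$ have upper box dimension less than $1/2$.

\begin{proposition}\label{cancel}
Suppose that $N$ has a diagram with intersection matrix $I+A$. Then $N$ carries a nonsingular flow, entering transversally through $\partial^+N$ and leaving transversally through $\partial^-N$, whose maximal invariant set $\Lambda$ is a thin saddle with matrix $A$.
\end{proposition}

\begin{proof}
Only oriented orbits matter, so we rescale vector fields freely.

\emph{Step 1. A cancelling pair of critical points.} On $\mathbb R^3$ put
\[
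f=\tfrac12(y^2-x^2)+z-\tfrac13z^3,\qquad X=-\nabla f=(x,\,-y,\,z^2-1).
\]
The critical points $p=(0,0,1)$ and $q=(0,0,-1)$ have values $\pm2/3$ and are joined by a segment $\gamma$ of the $z$-axis. The surface $S=f^{-1}(0)$ meets $W^u(p)$ in a circle $\alpha\subset\{y=0\}$ and $W^s(q)$ in a circle $\beta\subset\{x=0\}$. These circles cross once, at the origin.

Let $U,V\subset S$ be narrow closed annuli around $\alpha,\beta$. Let $H^+$ be the closure of the union of the orbit segments in $f^{-1}[0,1]$ which end on $U$. Define $H^-$ likewise, using the segments in $f^{-1}[-1,0]$ which start on $V$. These are the handles of $p$ and $q$. They meet in $U\cap V$, and $H=H^+\cup H^-$ is a compact neighborhood of $\gamma$.

For $|z|>1$, the function $\kappa=\sqrt{(z-1)/(z+1)}$ satisfies $\dot\kappa=\kappa$. Hence
\[
\xi=x/\kappa,\qquad \eta=y\kappa
\]
are constant along orbits. They are coordinates on each of $S^+=S\cap\{z>1\}$ and $S^-=S\cap\{z<-1\}$. On $S^+$ the circle $\alpha$ is given by $\eta=0$, and on $S^-$ the circle $\beta$ is given by $\xi=0$.

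\emph{Step 2. A gradient-like flow on $N$.} Mark one point of $\alpha_i\cap\beta_i$ for each $i$. We identify the unmarked points of $\alpha_i\cap\beta_j$ with the edges from $i$ to $j$ in the graph of $A$. Choose embeddings $\varphi_i\colon(U,\alpha)\to(\Sigma,\alpha_i)$ and $\psi_i\colon(V,\beta)\to(\Sigma,\beta_i)$ as follows.
\begin{enumerate}
\item The maps $\varphi_i$ and $\psi_i$ agree near the origin and send it to the marked point.
\item Each unmarked $c\in\alpha_i\cap\beta_j$ is the center of a chart $(u,w)$ in which
\[
\varphi_i^{-1}(u,w)=(\xi_c\pm u,\ \pm w)\in S^+,\qquad
\psi_j^{-1}(u,w)=(\pm u,\ \eta_c\pm w)\in S^-.
\]
\end{enumerate}
This prescribes only finitely many germs along each circle. They extend to embeddings once the constants $\xi_c,\eta_c$ follow the order of the crossings along the curves, and the signs match the orientations and coorientations fixed by (1). Narrow $U$ and $V$ until the image annuli overlap only in the patches $\varphi_i(U\cap V)$, with $\varphi_i=\psi_i$ on $U\cap V$, and in squares $D_c=\{|u|,|w|\le\rho\}$.

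Give $\Sigma\times[-1,1]$ the downward vertical flow. For each $i$, replace $\varphi_i(U)\times[0,1]$ by a copy of $H^+$ and $\psi_i(V)\times[-1,0]$ by a copy of $H^-$, matching orbits with orbits and $f$ with the height. This is how 2-handles are attached in Morse theory \cite[\S3]{Mi}, so the result is $N$. By (1), the two copies form a copy $H_i$ of $H$. The $H_i$ touch each other, or themselves, only along the squares $D_c$. If $c\in\alpha_i\cap\beta_j$, the flow crosses $D_c$ from $H_i$ into $H_j$.

\emph{Step 3. The cancellation.} Fix a box $K=[-\delta,\delta]^2\times[-1-\delta,1+\delta]$ in the interior of $H$. Fix a bump function $\theta(x,y)$, supported in $[-\delta,\delta]^2$ and equal to 1 on $[-\delta/2,\delta/2]^2$. Given $0<\sigma<\delta$, choose a smooth function $\zeta(z)$, supported in $|z|\le1+\sigma$, with $z^2-1+\zeta>0$ everywhere. In each $H_i$ replace $X$ by
\[
Y=(x,\,-y,\,z^2-1+\theta\zeta).
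\]
A compact invariant set of $Y$ must lie on the $z$-axis, where $\dot z>0$; so it is empty. Thus $Y$ has no zeros, and no half-orbit of $Y$ stays in $H$.

Let $R$ bound all the numbers $|\xi_c|+\rho$ and $|\eta_c|+\rho$, and put
\[
\omega=\kappa(1+\sigma)=\frac1{\kappa(-1-\sigma)},\qquad
\tau=\int_{-1-\sigma}^{1+\sigma}\frac{dz}{z^2-1+\zeta},\qquad
\lambda=\frac{e^\tau}{\omega^2}.
\]
As $\sigma\to0$ we have $\omega\to0$ and $\lambda\to\infty$. Take $\sigma$ so small that the preimages of all the squares lie in $|z|>1+\sigma$, that $\omega R<\delta/2$, and that $\lambda>\max\{R/\rho,m^2\}$, where $m=\sum a_{ij}$.

We claim that points $(\xi,\eta)\in\psi_j^{-1}(D_c)$ and $(\xi',\eta')\in\varphi_j^{-1}(D_{c'})$ are joined by an orbit of $Y$ in $H$ if and only if
\begin{equation}\label{pass}
(\xi',\eta')=(\lambda\xi,\ \eta/\lambda).
\end{equation}
Indeed, in $\mathbb R^3$ the first point flows forward to $(\xi/\omega,\ \omega\eta,\ -1-\sigma)$, and the second flows backward to $(\omega\xi',\ \eta'/\omega,\ 1+\sigma)$. Suppose that these two points are joined by an orbit of $Y$, or by an orbit of $Y_0=(x,-y,z^2-1+\zeta)$. Along it $|x|$ increases to $\omega|\xi'|<\delta/2$, and $|y|$ decreases from $\omega|\eta|<\delta/2$. So $\theta=1$ on it, it is an orbit of both fields, and it lies in $K$. The field $Y_0$ carries the plane $z=-1-\sigma$ to the plane $z=1+\sigma$ by $(x,y)\mapsto(e^\tau x,e^{-\tau}y)$, which is exactly \eqref{pass}. The two remaining segments are orbits of $X$ from $V$ to $K$ and from $K$ to $U$, so they lie in $H$. This proves the claim.

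\emph{Step 4. The invariant set.} Every point outside the $H_i$ is joined to $\partial N$ by a vertical orbit segment, so $\Lambda\subset\bigcup H_i$. Since no half-orbit of $Y$ stays in $H$, each orbit of $\Lambda$ crosses the squares infinitely often in both time directions.

By \eqref{pass} and $R/\lambda<\rho$, the return map is the following linear horseshoe. Whenever the edge $c'$ follows the edge $c$ in the graph of $A$, one vertical strip of $D_c$, of full height, is mapped affinely onto one horizontal strip of $D_{c'}$, of full width, with derivative $\operatorname{diag}(\pm\lambda,\pm\lambda^{-1})$. There are no other returns within the $H_i$. Hence $\Lambda$ is hyperbolic, and itineraries identify its return map with the shift of $A$.

For every $l$, each of the sets $\Gamma^s,\Gamma^u$ is covered by at most $m^l$ intervals of length $2\rho\lambda^{-l}$. Its upper box dimension is therefore at most $\log m/\log\lambda<1/2$.
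\end{proof}

It remains to check that such pieces can be assembled into an NS flow. A \emph{decomposition of $M$ along $L$} consists of compact connected pieces $N_v$, one for each vertex, glued as follows. Each edge $E$ from $v$ to $v'$ identifies a component of $\partial^-N_v$ of genus $g(E)$ with a component of $\partial^+N_{v'}$, and every boundary component is used once.

\begin{lemma}\label{glue}
Let $M$ be decomposed along $L$. Suppose that the pieces at sinks and sources are solid tori with the standard attracting and repelling flows, and that each saddle piece carries a flow as in Proposition \ref{cancel}, with the matrix of its vertex. Then $L$ is associated with an NS flow on $M$.
\end{lemma}

\begin{proof}
The flows fit together along flow collars. Let $\Lambda_v$ be the maximal invariant set of $N_v$. Give the vertices distinct heights which decrease along the edges.

\emph{Transversality.} No orbit returns to a piece that it has left. So orbits homoclinic to $\Lambda_v$ belong to $\Lambda_v$, and we need only consider connections between different saddles. We perturb the gluing maps one at a time, in increasing order of the height of the initial vertex. This does not change $M$.

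Let $F$ be an exit surface of a saddle piece $N_v$, and let $P$ be the 3-manifold of tangent lines to $F$. Let $Z^u\subset P$ consist of the lines tangent to the unstable manifolds of $\Lambda_v$. Let $Z^s\subset P$ consist of those tangent to the stable manifolds of lower saddles. Later perturbations affect neither set. By thinness, each of them is covered by countably many smooth images of sets $\Gamma\times(\text{interval})$, of upper box dimension less than $3/2$. So $Z^u\times Z^s$ is a countable union of sets of upper box dimension less than 3.

Choose $l$ vector fields on $F$ whose lifts span every tangent space of $P$. Composing their flows gives diffeomorphisms $h_s$ of $F$, for $s$ in a small ball $B\subset\mathbb R^l$, such that
\[
B\times P\to P\times P,\qquad(s,\ell)\mapsto(\ell,\,Dh_s(\ell))
\]
is a submersion. Its fibers have dimension $l-3$. Thus the preimage of $Z^u\times Z^s$ is a countable union of sets of dimension less than $l$, and its projection to $B$ has measure zero. Composing the gluing map with $h_s$, for $s$ outside this projection, removes all tangencies on $F$ which involve $\Lambda_v$.

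\emph{A Lyapunov function.} On $N_v$, let $t^+,t^-\in[0,\infty]$ be the time since entry and the time until exit. Put
\[
\Phi_v=\mu(t^+)-\mu(t^-),\qquad\text{where }\mu(t)=\exp(-e^t),\quad\mu(\infty)=0.
\]
Where $t^\pm$ is finite it is smooth, and each of its derivatives grows at most exponentially with $t^\pm$. Hence $\Phi_v$ is smooth. It vanishes on $\Lambda_v$ and has negative derivative along all other orbits. It is positive on $\partial^+N_v$ and negative on $\partial^-N_v$.

For small $\varepsilon$, the set $\Phi_v^{-1}[-\varepsilon,\varepsilon]$ is therefore $N_v$ minus a collar of orbit segments. On this set let $\Phi$ be $\Phi_v$ plus the height of $v$, and extend $\Phi$ across the collars with negative derivative along the flow. Then the $\Lambda_v$ are the basic sets, and $\Phi$ is a Lyapunov function. The level $\Phi_v^{-1}(0)$ is connected, being a nested intersection of compact connected sets. Every other level component is parallel to a gluing surface. So the Lyapunov graph is $L$.
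\end{proof}

\section{Main results: the classification on $S^1\times S^2$}\label{s5}

We write $M_r$ for the connected sum of $r$ copies of $S^1\times S^2$, with $M_0=S^3$. The symbol $\sum k$ denotes the sum over all saddle vertices.

\begin{lemma}\label{top}
Let $L$ be admissible, and let $b_1(L)+d(L)\le r\le1+\sum k$. Then $M_r$ has a decomposition along $L$ in which the pieces at sinks and sources are solid tori, and each saddle piece has a disjoint diagram of size $k$.
\end{lemma}

\begin{proof}
\emph{Step 1. The pieces.} At a saddle $v$, put
\[
h=k+1-e^++G^+=k+1-e^-+G^-.
\]
In a 2-sphere, replace $h$ small discs in disjoint bands of latitude by one-holed tori, ordered from north to south. Call this surface $\Sigma_v$. Put a nonseparating $\alpha$-curve in each of the first $k+1-e^+$ tori, and a nonseparating $\beta$-curve in each of the last $k+1-e^-$ tori. Exactly $d_v$ tori receive both curves, and there we take them parallel and disjoint.

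There are $G^+$ tori without an $\alpha$-curve. Add $e^+-1$ circles of latitude as $\alpha$-curves, dividing these tori into consecutive groups whose sizes are the incoming weights (possibly 0). In the same way, add $e^--1$ other circles of latitude as $\beta$-curves, using the outgoing weights. We obtain a disjoint diagram of size $k$. Let $N_v$ be the manifold that it presents. Each boundary component of $N_v$ is a sphere with as many of the one-holed tori as the weight of its edge.

At a source, take a sphere with one such torus, containing an $\alpha$-curve. Attach the 2-handle as before, and fill the upper boundary sphere with a ball. This gives a solid torus. At a sink, do the same on the lower side with a $\beta$-curve.

Glue the pieces along $L$ by maps which respect the orientations of the surfaces $\Sigma_v$ and match the one-holed tori. We obtain a closed orientable manifold $M$.

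\emph{Step 2. The manifold.} Each one-holed torus $T\subset\Sigma_v$ gives a product $T\times[-1,1]\subset N_v$. Its top either carries an $\alpha$-curve or is glued to the bottom of another such product. Its bottom either carries a $\beta$-curve or is glued to the top of another. Since $L$ has no oriented cycles, the products stack up into \emph{columns}, each with an $\alpha$-curve on top and a $\beta$-curve at the bottom.

A column together with its two 2-handles is $Q$ minus a ball, where $Q$ is the closed manifold whose genus one Heegaard diagram is given by these two curves. Replacing it by a ball amounts to turning its one-holed tori back into discs. After doing so for all columns, every piece is $S^3$ minus some balls. Such pieces, glued along $L$, give $M_{b_1(L)}$. Hence
\[
M\cong M_{b_1(L)}\,\sharp\,Q_1\,\sharp\cdots\sharp\,Q_s,
\]
with one summand for each column.

The $d(L)$ columns which lie in a single piece give $Q\cong S^1\times S^2$. Every other column crosses a gluing surface. By changing that gluing map by Dehn twists in its one-holed torus, we can make its two curves meet once, or make them parallel. So its summand can be $S^3$ or $S^1\times S^2$, as we please. Thus we can obtain $M_r$ for every $r$ from $b_1(L)+d(L)$ to $b_1(L)+s$.

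To find $s$, count the lower ends of the columns. There are $k+1-e^-$ at a saddle, one at a sink and none at a source. So
\[
s=\textstyle\sum k+\#\{\text{vertices}\}-\#\{\text{edges}\}=\sum k+1-b_1(L).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
An abstract Lyapunov graph $L$ is associated with an NS flow on $S^1\times S^2$ if and only if it is admissible and $b_1(L)+d(L)\le1$.
\end{theorem}

\begin{proof}
\emph{The necessity.} This is Proposition \ref{nec}.

\emph{The sufficiency.} Decompose $S^1\times S^2$ by Lemma \ref{top}, with $r=1$. By Lemma \ref{matrix} and Proposition \ref{cancel}, each saddle piece carries a thin saddle with the required matrix. Now apply Lemma \ref{glue}.
\end{proof}

Unpacking the condition gives the three theorems of Yu. Let $(*)$ denote the requirement that each sink has just one edge (incoming), each source has just one edge (outgoing), and $1\le e^\pm\le k+1$ at each saddle.

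\begin{theorem}[{\cite[Theorems 5.5, 5.1 and 5.2]{Y2}}]\label{yu}
Let $L$ be an abstract Lyapunov graph.
\begin{enumerate}
\item $L$ is associated with an NS flow on $S^1\times S^2$ whose level surfaces all separate if and only if $(*)$ holds, $L$ is a tree, all weights are 1, and $e^++e^-\ge k$ at every saddle, with equality at no more than one saddle.
\item $L$ is associated with an NS flow on $S^1\times S^2$ with a nonseparating level torus if and only if $(*)$ holds, $b_1(L)=1$, all weights are 1, and $e^++e^-\ge k+1$ at every saddle.
\item $L$ is associated with an NS flow on $S^1\times S^2$ with a nonseparating level sphere if and only if $(*)$ holds, $b_1(L)=1$, and:
\begin{enumerate}
\item the edges off the cycle of $L$ have weight 1, those pointing one way around the cycle have weight 0, and those pointing the other way have weight 2 (both kinds necessarily occur);
\item $e^++e^-\ge k+2$ at a saddle with both an incoming and an outgoing edge of weight 0, $e^++e^-\ge k$ at a saddle with both an incoming and an outgoing edge of weight 2, and $e^++e^-\ge k+1$ at every other saddle.
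\end{enumerate}
\end{enumerate}
Every Lyapunov graph of an NS flow on $S^1\times S^2$ is of exactly one of these types.
\end{theorem}

\begin{proof}
A level surface separates exactly when its edge lies on no cycle. Also, $L$ is admissible exactly when $(*)$ holds and the integral 1-chain $W=\sum_E(g(E)-1)E$ has zero boundary. At a saddle, put $\nu=G^+-e^+$, the sum of the coefficients of $W$ on the incoming edges. Then
\[
d_v=\max\{0,\ k+1-\nu-e^+-e^-\}.
\]
We apply Theorem \ref{main}, which allows only $b_1(L)=0$ and $b_1(L)=1$.

If $L$ is a tree, then $\partial W=0$ means $W=0$. So all weights are 1 and $\nu=0$. The condition $d(L)\le1$ is then the last condition in (1).

If $b_1(L)=1$, then $\partial W=0$ means that $W$ is $m$ times the cycle of $L$, for an integer $m$. This cycle has edges in both directions, of weights $1+m$ and $1-m$, so $|m|\le1$. The condition $d(L)=0$ reads $e^++e^-\ge k+1-\nu$. For $m=0$ this is (2). For $m=\pm1$ it is (3), since $\nu$ equals $-1$, $1$ and $0$ at the three kinds of saddle listed in (b).
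\end{proof}

\section{Connected sums}\label{s6}

The same proof gives a more general statement, which for $r=0$ is Franks' theorem on $S^3$ \cite{F3}.

\begin{theorem}
Let $r\ge0$. An abstract Lyapunov graph $L$ is associated with an NS flow on $M_r$ if and only if it is admissible and
\[
b_1(L)+d(L)\le r\le1+\textstyle\sum k.
\]
\end{theorem}

\begin{proof}
\emph{The necessity.} By Proposition \ref{nec}, only the upper bound needs proof. Filter $M_r$ by adding the blocks in order of height, and put $c_j=\sum_v\dim H_j(N_v,\partial^-N_v)$. The Morse inequality for this filtration gives $r-1\le c_1-c_0$. A sink contributes 1 to both $c_0$ and $c_1$, and a source contributes to neither. So $c_1-c_0=\sum k$ by Theorem \ref{BF}.

\emph{The sufficiency.} Repeat the proof of Theorem \ref{main}, using Lemma \ref{top} with the given $r$.
\end{proof}

\end{document}
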